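\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,amsfonts}
\usepackage{cite}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}

\begin{document}

\title{Ground States of Attractive Anyon Gases\\ below the Self-Dual Flux}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study almost-bosonic anyon gases with attractive interactions. They are described by the Chern--Simons--Schr\"odinger energy, whose magnetic field is generated by the density and has total flux $2\pi\beta$. The collapse threshold of the gas is the best constant $\gamma^*(\beta)$ of a magnetic Gagliardo--Nirenberg inequality. Its optimizers have been classified for $\beta=0$ and in the self-dual range $\beta\ge2$. We settle the whole remaining range: for every $0<\beta<2$, an optimizer exists, is unique up to translations, dilations and a constant phase, is radially symmetric, and has no vortex in $\R^2$. In the traps $V(x)=\omega(|x|^2+k|x|^4)$, we also prove uniqueness and the nonexistence of vortices for every attraction strength $2\pi\beta\le\gamma<\gamma^*(\beta)$, and we determine the blow-up profile as $\gamma\nearrow\gamma^*(\beta)$.
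\end{abstract}

\section{Introduction}

Anyons are planar quantum particles whose statistics lies between those of bosons and fermions. They can be viewed as bosons to which magnetic flux tubes are attached. If there are many particles and the flux per particle is small, the gas is described by a single wave function, which moves in a magnetic field proportional to its own density \cite{LR,CLR}. Together with an attractive contact interaction, this gives the Chern--Simons--Schr\"odinger (CSS) model of Jackiw and Pi \cite{JP}. As in a rotating Bose gas, the attraction may cause collapse, while the magnetic field may create vortices. For vortex patterns at large flux we refer to \cite{CDLR,Le}.

Ground states of the gas are the minimizers of the complex-valued variational problem
\begin{equation}\label{I}
I(\beta,\gamma):=\inf_{\{u\in\mathcal H,\ \|u\|_2=1\}}F(u),\qquad
F(u):=E_\beta(u)+\int_{\R^2}V|u|^2dx-\gamma\int_{\R^2}|u|^4dx,
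\end{equation}
where $\mathcal H:=\{u\in H^1(\R^2,\C):\int_{\R^2} V|u|^2dx<\infty\}$ and
\begin{equation*}
E_\beta(u):=\int_{\R^2}\big|\big(\nabla+i\beta A[|u|^2]\big)u\big|^2dx,\qquad
A[\rho](x):=\int_{\R^2}\frac{(x-y)^\bot}{|x-y|^2}\rho(y)dy.
\end{equation*}
Here $x^\bot=(-x_2,x_1)$, so that $\operatorname{curl}A[\rho]=2\pi\rho$. The parameter $\beta\ge0$ counts the flux quanta, and $\gamma\ge0$ is the strength of the attraction. Throughout the paper,
\begin{equation}\label{V}
V(x)=\omega(|x|^2+k|x|^4),\qquad \omega\ge0,\ \ k\ge0,
\end{equation}
where $\omega=0$ means that there is no trap.

Under the dilation $u\mapsto\ell u(\ell x)$, both $E_\beta(u)$ and $\|u\|_4^4$ are multiplied by $\ell^2$. The collapse threshold is therefore the best constant of a magnetic Gagliardo--Nirenberg inequality,
\begin{equation}\label{GN}
\gamma^*(\beta):=\inf\Big\{\frac{E_\beta(u)}{\|u\|_4^4}:\ u\in H^1(\R^2,\C),\ \|u\|_2=1\Big\}.
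\end{equation}
For $\beta=0$, the optimizer of \eqref{GN} is unique up to symmetries and is given by the positive solution of $-\Delta Q+Q=Q^3$, see \cite{W,K}. For $\beta>0$, Ataei, Lundholm and Nguyen obtained the following result. We quote it for comparison and do not use it in the proofs.

\vskip 0.05truein
\noindent\textbf{Theorem A (\cite{ALN}).}
\begin{enumerate}
\item If $\beta\ge2$, then $\gamma^*(\beta)=2\pi\beta$. In this range \eqref{GN} is attained exactly when $\beta\in2\mathbb N$, and the optimizers are the explicit Jackiw--Pi solitons generated by rational maps of degree $\beta/2$.
\item If $0<\beta<2$, then $\gamma^*(\beta)>\max\{\gamma^*(0),2\pi\beta\}$. Moreover, \eqref{GN} is attained if $\beta>0$ is small enough.
\end{enumerate}

The classification for $\beta\ge2$ rests on self-duality, which reduces the problem to a Liouville equation. For $0<\beta<2$ there is no such reduction, and Theorem A does not say what the optimizers are. To our knowledge, it has remained open whether they are radially symmetric, unique or free of vortices in this range. Standing waves of the CSS equation were studied under a radial or equivariant ansatz in \cite{BHS,LS,LL}, but an ansatz gives only an upper bound of $\gamma^*(\beta)$. The collapse of \eqref{I} was analyzed in \cite{N} in a weak-field regime, where the limit profile is the non-magnetic one.

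Our main result answers these questions on the whole interval.

\begin{thm}\label{th1}
For every $0<\beta<2$, there exists a positive, strictly decreasing and exponentially decaying function $Q_\beta=Q_\beta(|x|)\in C^2(\R^2)$ with $\|Q_\beta\|_2=\|Q_\beta\|_4=1$, such that the optimizers of \eqref{GN} are exactly
\begin{equation*}
u(x)=e^{i\theta}\ell\,Q_\beta\big(\ell(x-x_0)\big),\qquad \theta\in[0,2\pi),\ \ \ell>0,\ \ x_0\in\R^2.
\end{equation*}
In particular, no optimizer has a vortex in $\R^2$. Moreover, $\gamma^*(\beta)$ is a strictly increasing and concave function of $\beta^2\in[0,4]$.
\end{thm}

The classification cannot be extended to any $\beta>2$: by Theorem A, either there is no optimizer, or the optimizers vanish at the finite critical points of a rational map of degree at least two. Theorem \ref{th1} also shows that, above the self-dual coupling, the least mass at which the CSS energy of a nonzero state can be non-positive is the same in $H^1(\R^2,\C)$ as in the radial class considered in \cite{LS,LL}.

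The same method applies to trapped gases.

\begin{thm}\label{th2}
Let $\omega>0$, and assume that one of the following conditions holds:
\begin{enumerate}
\item $k\ge0$, $0<\beta<2$ and $2\pi\beta\le\gamma<\gamma^*(\beta)$;
\item $k=0$, $0<\beta\le\frac1{\sqrt2}$ and $\gamma=0$;
\item $k=0$, $0<\beta\le\frac15$ and $0\le\gamma<\gamma^*(\beta)$.
\end{enumerate}
Then $I(\beta,\gamma)$ has a positive, radially symmetric and strictly decreasing minimizer $u_\gamma$, and every minimizer equals $e^{i\theta}u_\gamma$ for a constant $\theta$.
\end{thm}

Case (2) is the average-field functional of ideal anyons derived in \cite{LR}. We do not claim that the constants $\frac1{\sqrt2}$ and $\frac15$ are optimal, and we leave open the other trapped cases with $\gamma<2\pi\beta$. Combining Theorems \ref{th1} and \ref{th2}, we can describe the collapse at a fixed flux.

\begin{thm}\label{th3}
Fix $0<\beta<2$, $\omega>0$ and $k\ge0$, and set
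\[
D:=\int_{\R^2}|x|^2Q_\beta^2dx,\qquad \eps:=\Big(\frac{\gamma^*(\beta)-\gamma}{\omega D}\Big)^{\frac14}.
\]
Then, as $\gamma\nearrow\gamma^*(\beta)$, we have $I(\beta,\gamma)=[2+o(1)]\omega D\eps^2$ and
\[
\eps u_\gamma(\eps x)\to Q_\beta(x)\ \ \hbox{in}\ \ H^1(\R^2)\cap L^\infty(\R^2).
\]
\end{thm}

\subsection{Proof strategy of Theorem \ref{th1}}

Our argument has some resemblance to the way in which Guo, Li and Luo \cite{GLL} exclude vortices in rotating attractive Bose gases, see also \cite{G,GLY}. They use the diamagnetic inequality to turn the magnetic problem into a scalar inequality for a modulus. They then compare the minimizer with a positive radial profile by means of explicit radial barriers. In their setting the magnetic field becomes weak after blow-up, and the outcome is a large but bounded vortex-free region. In \eqref{GN} the field is scale invariant and there is no small parameter, so their estimates do not apply. We arrange each inequality in our proof to be an equality at the radial profile.

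The first step is a diamagnetic inequality that retains the flux. We label the superlevel sets of $|u|^2$ by the mass $m\in(0,1)$ which they contain, and write $p(m)$ for the level and $S(m)$ for the area. For suitable functions $\xi(m)>\beta m$, Proposition \ref{prop2} gives
\begin{equation}\label{key0}
E_\beta(u)\ge2\pi\int_0^1\xi'(m)p(m)dm-\pi\int_0^1\frac{\xi^2(m)-\beta^2m^2}{S(m)}dm.
\end{equation}
The idea of combining the flux through level sets with the isoperimetric inequality is due to Erd\H{o}s \cite{E}, who treated a constant external field. For a constant weight, the completed square in Lemma \ref{lem2} is of the type used in \cite{LT,DELL}.

The second step concerns a minimizer $Q>0$ in the radial class. We wish to take $\xi=-rQ'/Q$ in \eqref{key0}, and this requires the pointwise estimate
\begin{equation}\label{key1}
-\frac{rQ'(r)}{Q(r)}>\beta\int_{B_r(0)}Q^2dx\quad\hbox{for all}\ \ r>0.
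\end{equation}
We prove \eqref{key1} by comparison with an explicit barrier, modelled on the Jackiw--Pi soliton. The barrier is available when $\beta<2$.

In the last step we use that $1/S(m)=\big(\int_0^mp^{-1}\big)^{-1}$ is concave in $p$. The right hand side of \eqref{key0} is thus bounded below by its tangent at the profile $Q$, and the equation of $Q$ identifies this tangent as a multiple of $\|u\|_4^4$. This gives minimality, symmetry and uniqueness at once. Convexity in a related mass parametrization was used for aggregation-diffusion equations in \cite{DYY}.

Section 2 contains the proof of \eqref{key0}. In Section 3 we construct radial minimizers and establish \eqref{key1}. Theorems \ref{th1} and \ref{th2} are proved in Section 4, and Theorem \ref{th3} in Section 5.

\section{A Refined Diamagnetic Inequality}

In this section $\beta>0$, the function $u\in H^1(\R^2,\C)$ satisfies $\|u\|_2=1$, and $\rho:=|u|^2$. Then $\rho\in W^{1,1}(\R^2)\cap L^q(\R^2)$ for all $1\le q<\infty$, and hence $A:=A[\rho]$ is bounded. For $t\ge0$ and $0<m<1$, define
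\begin{equation}\label{MpS}
M(t):=\int_{\{\rho>t\}}\rho\,dx,\qquad p(m):=\inf\{t\ge0:\,M(t)\le m\},\qquad S(m):=\int_0^m\frac{d\tau}{p(\tau)}.
\end{equation}
The function $M$ is non-increasing and right continuous. We have $M(t)<1$ for $t>0$, since otherwise $\min\{|u|,\sqrt t\}\in H^1(\R^2)$ would be a nonzero multiple of a characteristic function. Also $0<p<\infty$, and $p(m)>t$ if and only if $M(t)>m$. Consequently, for every Borel function $f\ge0$ and every $t>0$,
\begin{equation}\label{dist}
\int_{\R^2}f(\rho)\rho\,dx=\int_0^1f(p(m))dm,\qquad |\{\rho>t\}|=S(M(t)).
\end{equation}
Furthermore, $M(p(m))=m$ unless $p(m)$ is one of the countably many jump points of $M$.

Write $V(x)=v(\pi|x|^2)$, so that $v$ is convex and non-decreasing. By \eqref{dist}, the symmetric decreasing rearrangement $\rho^*$ of $\rho$ takes the value $p(m)$ on the circle $\pi|x|^2=S(m)$. Since $\int V\rho\,dx\ge\int V\rho^*dx$ (cf. \cite[Chapter 3]{Lieb}), we obtain
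\begin{equation}\label{pot}
\int_{\R^2}|u|^4dx=\int_0^1p\,dm,\qquad \int_{\R^2}V|u|^2dx\ge\int_0^1v(S)dm.
\end{equation}

Set $\nabla^\bot=(-\partial_2,\partial_1)$, and let
\[
j:=\frac{\operatorname{Im}(\bar u\nabla u)}{|u|}+\beta A|u|\ \ \hbox{on}\ \ \{u\ne0\},\qquad j:=0\ \ \hbox{on}\ \ \{u=0\}.
\]
The following identity gives the usual diamagnetic inequality for $\sigma\equiv0$, and the self-dual bound $E_\beta(u)\ge2\pi\beta\|u\|_4^4$ for $\sigma\equiv1$.

\begin{lem}\label{lem2}
For every Borel function $\sigma:[0,\infty)\to[0,1]$, we have
\begin{equation}\label{dia}
E_\beta(u)=\int_{\R^2}\big(1-\sigma^2(\rho)\big)\big|\nabla|u|\big|^2dx+2\pi\beta\int_0^\infty\sigma M\,dt
+\int_{\R^2}\big|j+\sigma(\rho)\nabla^\bot|u|\big|^2dx.
\end{equation}
\end{lem}

\noindent\textbf{Proof.}
Since $|(\nabla+i\beta A)u|^2=|\nabla|u||^2+|j|^2$ a.e., it suffices to show that
\begin{equation}\label{circ}
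2\int_{\R^2}\sigma(\rho)\nabla^\bot|u|\cdot j\,dx=-2\pi\beta\int_0^\infty\sigma M\,dt.
\end{equation}
Put $\Sigma(t):=\int_0^t\sigma$ and regard $u$ as a map into $\R^2$. Then
\[
2\sigma(\rho)\nabla^\bot|u|\cdot j=2\sigma(|u|^2)\det\nabla u+\beta\nabla^\bot\Sigma(\rho)\cdot A\quad\hbox{a.e. in}\ \ \R^2.
\]
For a bounded continuous $f$, the identity $\int f(u)\det\nabla u\,dx=0$ holds if $u\in C_c^\infty$, and by density it holds for $u\in H^1$. Thus the image under $u$ of the finite signed measure $\det\nabla u\,dx$ is zero, and the first term integrates to zero. Since $\Sigma(\rho)\in W^{1,1}\cap L^2$, $A\in L^\infty$ and $\operatorname{curl}A=2\pi\rho\in L^2$, we may integrate the second term by parts:
\[
\int_{\R^2}\nabla^\bot\Sigma(\rho)\cdot A\,dx=-2\pi\int_{\R^2}\Sigma(\rho)\rho\,dx=-2\pi\int_0^\infty\sigma M\,dt.
\]
This proves \eqref{circ}.
\qed
\vskip 0.05truein

We now choose the weight. Assume that $\xi\in C([0,1))\cap C^1((0,1))$ satisfies
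\begin{equation}\label{xi}
\xi'\ge0\ \ \hbox{and}\ \ \xi(m)>\beta m\ \ \hbox{in}\ (0,1),\qquad \xi(m)=O(m)\ \ \hbox{as}\ m\to0,\qquad \xi\in L^2(0,1),
\end{equation}
and denote $w(m):=\xi^2(m)-\beta^2m^2>0$. If $t>0$, $M(t)>0$ and $M$ is continuous at $t$, define
\begin{equation}\label{weights}
\sigma(t):=\frac{\beta M(t)}{\xi(M(t))}\in(0,1),\qquad \eta(t):=\xi(M(t))\sqrt{\frac{\pi}{S(M(t))}}.
\end{equation}
For all other $t\ge0$, set $\sigma(t)=\eta(t)=0$.

\begin{prop}\label{prop2}
Under the assumption \eqref{xi}, we have $\int_0^1w/S\,dm<\infty$ and
\begin{equation}\label{key}
E_\beta(u)\ge2\pi\int_0^1\xi'p\,dm-\pi\int_0^1\frac wS\,dm.
\end{equation}
If $M$ is continuous, then equality holds in \eqref{key} if and only if
\begin{equation}\label{eq}
j=-\sigma(\rho)\nabla^\bot|u|,\qquad \big|\nabla|u|\big|=\eta(\rho)|u|\quad\hbox{a.e. in}\ \ \R^2,
\end{equation}
and $\{\rho>t\}$ is a disc, up to a null set, for a.e. $t>0$ with $M(t)>0$.
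\end{prop}

\noindent\textbf{Proof.}
The Cauchy--Schwarz inequality gives $m^2\le S(m)\|u\|_4^4$. Hence $w/S$ is bounded on $(0,\frac12)$, while $w/S\le\xi^2/S(\frac12)$ on $(\frac12,1)$. Thus $w/S$ is integrable. By \eqref{dist} and \eqref{weights},
\begin{equation}\label{2a}
\int_{\R^2}\big(1-\sigma^2(\rho)\big)\eta^2(\rho)\rho\,dx\le\pi\int_0^1\frac wS\,dm,
\end{equation}
with equality if $M$ is continuous.

Let $P(t)$ be the perimeter of $\{\rho>t\}$. The isoperimetric inequality states that $P(t)\ge2\sqrt{\pi S(M(t))}$, with equality only for discs. The coarea formula therefore yields
\begin{equation}\label{2b}
\int_{\R^2}\big(1-\sigma^2(\rho)\big)\eta(\rho)|\nabla\rho|dx=\int_0^\infty(1-\sigma^2)\eta P\,dt\ge2\pi\int_0^\infty(1-\sigma^2)\xi(M)dt.
\end{equation}
We insert the identity
\[
\big|\nabla|u|\big|^2=\eta(\rho)|\nabla\rho|-\eta^2(\rho)\rho+\Big(\big|\nabla|u|\big|-\eta(\rho)|u|\Big)^2
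\]
into \eqref{dia} and drop the two squares. Since $\beta\sigma M=\sigma^2\xi(M)$, it follows from \eqref{2a} and \eqref{2b} that
\[
E_\beta(u)\ge2\pi\int_0^\infty\xi(M(t))dt-\pi\int_0^1\frac wS\,dm.
\]
By Tonelli's theorem, $\int_0^\infty\xi(M(t))dt=\int_0^1\xi'p\,dm$, and \eqref{key} follows. As $\sigma<1$, the conditions for equality are the vanishing of both squares and equality in \eqref{2b}.
\qed

\section{Refined Estimates of Radial Minimizers}

This section is devoted to the radial problem and to the estimate \eqref{key1}. Let $\mathcal H_r$ be the space of real-valued radial functions in $\mathcal H$. For $u\in\mathcal H_r$ and $r=|x|$, write $m_u(r):=\int_{B_r(0)}u^2dx$ and
\begin{gather*}
T(u):=\int_{\R^2}|\nabla u|^2dx,\qquad L(u):=\int_{\R^2}u^4dx,\\
B(u):=\int_{\R^2}\frac{m_u^2}{r^2}u^2dx=\frac23\int_0^\infty\frac{m_u^3}{r^3}dr.
\end{gather*}
We have $A[u^2]=m_u(r)x^\bot/r^2$. Hence, by an integration by parts,
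\begin{equation}\label{rad}
E_\beta(u)=T(u)+\beta^2B(u)=\int_{\R^2}\Big(u'+\frac{\beta m_u}{r}u\Big)^2dx+2\pi\beta L(u).
\end{equation}
Note that
\begin{equation}\label{mu}
m_u(r)\le\min\big\{\|u\|_2^2,\ \sqrt{\pi L(u)}\,r\big\}.
\end{equation}
By dominated convergence, $B$ is therefore continuous along weakly convergent radial sequences in $H^1(\R^2)$. So is $L$, by the compactness of the radial Sobolev embedding.

We call $Q$ a \emph{radial minimizer} if $Q\ge0$ minimizes $F$ on $\{u\in\mathcal H_r:\|u\|_2=1\}$. Writing $m=m_Q$, such a function solves
\begin{equation}\label{EL}
-\Delta Q+UQ=2\gamma Q^3\ \ \hbox{in}\ \ \R^2,\qquad U(r):=2\beta^2\int_r^\infty\frac{m^2(s)}{s^3}ds+V(r)-\mu,
\end{equation}
with the Lagrange multiplier
\begin{equation}\label{mult}
\mu=T(Q)+3\beta^2B(Q)+\int_{\R^2}VQ^2dx-2\gamma L(Q).
\end{equation}
The integral in \eqref{EL} is bounded, because $m(s)\le\min\{1,C\|Q\|_8^2s^{3/2}\}$. Elliptic regularity and the strong maximum principle give $Q\in C^2(\R^2)$ and $Q>0$. Also $Q(r)\to0$ as $r\to\infty$, since $Q$ is a radial $H^1$ function. In particular, $r\mapsto m(r)$ is a diffeomorphism from $(0,\infty)$ onto $(0,1)$, and we may regard
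\begin{equation}\label{p0}
p_0:=Q^2,\qquad S_0:=\pi r^2=\int_0^m\frac{d\tau}{p_0(\tau)},\qquad \xi:=-\frac{rQ'}{Q}=-S_0\frac{dp_0}{dm}
\end{equation}
as functions of $m$. We do not yet know that $Q$ is monotone.

\begin{lem}\label{lem31}
Let $0<\beta<2$, $\gamma\ge2\pi\beta$ and $\omega\ge0$. Then every radial minimizer satisfies $\xi(m)\ge\beta m$ in $(0,1)$.
\end{lem}

\noindent\textbf{Proof.}
Denote
\[
X(m):=-\frac{dp_0}{dm}-\frac{\beta m}{S_0}=\frac{\xi-\beta m}{S_0},\qquad X_\pm:=\max\{\pm X,0\}.
\]
Since $Q'+\beta mQ/r=-\pi rQX$, we deduce from \eqref{rad} that
\begin{equation}\label{Fm}
F(Q)=\int_0^1\Big[\pi S_0X^2-(\gamma-2\pi\beta)p_0+v(S_0)\Big]dm.
\end{equation}
We shall construct a competitor for which $X$ is replaced by $X_+$ and $p_0$ is increased.

\emph{Step 1.} We have $m/S_0\le\sup p_0$ and $\int_0^1|dp_0/dm|dm=2\int_0^\infty Q|Q'|dr<\infty$, so that $X\in L^1(0,1)$. For a bounded, positive and continuous function $q$ on $[0,1)$, define
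\[
S_q(m):=\int_0^m\frac{d\tau}{q(\tau)},\qquad (\mathcal Tq)(m):=\int_m^1\Big[X_+(\tau)+\frac{\beta\tau}{S_q(\tau)}\Big]d\tau.
\]
The operator $\mathcal T$ maps this class into itself and preserves order. Since $p_0(m)\to0$ as $m\to1$,
\[
\mathcal Tp_0=p_0+\int_m^1X_-d\tau\ge p_0.
\]
As $\beta<2$, we can fix $c\in(1,2/\beta)$. Consider the barrier
\[
\bar p(m):=C(c-m)^2,\qquad\hbox{for which}\quad \frac{m}{S_{\bar p}(m)}=Cc(c-m).
\]
Because $\bar p\ge C(c-1)^2$, for large $C>0$ we have $\bar p\ge p_0$ and
\[
\mathcal T\bar p\le\|X_+\|_{L^1}+\frac{\beta c}{2}\,\bar p\le\bar p.
\]
By comparison, the iterates $\mathcal T^np_0$ increase to a function $\tilde p$ with $p_0\le\tilde p\le\bar p$. Dominated convergence gives $\tilde p=\mathcal T\tilde p$. Thus $\tilde p\in C([0,1])\cap C^1((0,1))$, and $\tilde S:=S_{\tilde p}$ satisfies
\begin{equation}\label{tilde}
-\frac{d\tilde p}{dm}-\frac{\beta m}{\tilde S}=X_+,\qquad \tilde p(1)=0,\qquad \tilde S\le S_0.
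\end{equation}

\emph{Step 2.} Define $\tilde Q(x):=\sqrt{\tilde p(m)}$ if $\pi|x|^2=\tilde S(m)$. If $\tilde S(1)<\infty$, set $\tilde Q(x):=0$ for $\pi|x|^2\ge\tilde S(1)$. Then $\tilde Q$ is continuous, and its mass in the centred disc of area $\tilde S(m)$ equals $m$. By \eqref{tilde},
\[
\int_{\R^2}|\nabla\tilde Q|^2dx=\pi\int_0^1\tilde S\Big(\frac{d\tilde p}{dm}\Big)^2dm\le2\pi\int_0^1\Big(S_0X^2+\frac{\beta^2m^2}{\tilde S}\Big)dm<\infty,
\]
and $\int V\tilde Q^2dx=\int_0^1v(\tilde S)dm\le\int VQ^2dx$. Hence $\tilde Q\in\mathcal H_r$ and $\|\tilde Q\|_2=1$. Computing as in \eqref{Fm} and using $\gamma\ge2\pi\beta$, we obtain
\[
F(\tilde Q)=\int_0^1\Big[\pi\tilde SX_+^2-(\gamma-2\pi\beta)\tilde p+v(\tilde S)\Big]dm\le F(Q)-\pi\int_0^1S_0X_-^2dm.
\]
The minimality of $Q$ forces $X_-\equiv0$.
\qed
\vskip 0.05truein

Let $\gamma_r(\beta)$ denote the infimum in \eqref{GN} over real-valued radial functions. By \eqref{rad}, $\gamma_r(\beta)\ge2\pi\beta$. We next use Lemma \ref{lem31} to prevent a loss of mass at infinity.

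\begin{lem}\label{lem32}
Let $0<\beta<2$. Then $\gamma_r(\beta)>2\pi\beta$, and we have:
\begin{enumerate}
\item If $\omega=0$ and $\gamma=\gamma_r(\beta)$, there is a radial minimizer $Q$ with $F(Q)=0$, $L(Q)=1$ and $\mu<0$.
\item If $\omega>0$ and $0\le\gamma<\gamma_r(\beta)$, there is a radial minimizer.
\end{enumerate}
\end{lem}

\noindent\textbf{Proof.}
1. Here $F=T+\beta^2B-\gamma L$ on $\mathcal H_r$. We first note that
\begin{equation}\label{ball}
F(u)\ge0\quad\hbox{for all}\ \ u\in\mathcal H_r\ \ \hbox{with}\ \ \|u\|_2\le1.
\end{equation}
Indeed, by truncation we may assume that $u$ has compact support. Choose a radial $\varphi\in C_c^\infty(\R^2\setminus\{0\})$ with $\|\varphi\|_2^2=1-\|u\|_2^2$. For large $\ell$, the function $u+\ell^{-1}\varphi(x/\ell)$ has unit mass and energy $F(u)+O(\ell^{-2})$. This gives \eqref{ball}.

Take a minimizing sequence $u_n\ge0$ of $\gamma_r(\beta)$, dilated so that $L(u_n)=1$. It is bounded in $H^1(\R^2)$. A subsequential weak limit $Q\ge0$ satisfies $L(Q)=1$, $N:=\|Q\|_2^2\in(0,1]$ and $F(Q)\le0$. By \eqref{ball}, $F(Q)=0$, and $Q/\sqrt N$ is a radial minimizer for the parameters $(\beta N,\gamma N)$. Lemma \ref{lem31} then gives
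\begin{equation}\label{3a}
-rQ'\ge\beta m_QQ\ge0.
\end{equation}
In particular $Q$ decreases, and so $r^2Q^2\to0$ as $r\to\infty$. It follows that
\[
-\int_{\R^2}rQ'Q\,dx=N>\frac{\beta N^2}{2}=\beta\int_{\R^2}m_QQ^2dx.
\]
Hence the first inequality of \eqref{3a} is strict on a set of positive measure. This implies $T(Q)>\beta^2B(Q)$, and also $\gamma_r(\beta)>2\pi\beta$ in view of \eqref{rad}. Since $F(Q)=0$,
\[
\frac12\frac{d}{dt}F(tQ)\Big|_{t=1}=T(Q)+3\beta^2B(Q)-2\gamma L(Q)=\beta^2B(Q)-T(Q)<0.
\]
If $N<1$, this contradicts \eqref{ball}. Therefore $N=1$, and $\mu<0$ by \eqref{mult}.

2. For radial functions of unit mass, $F(u)\ge\big(1-\gamma/\gamma_r(\beta)\big)T(u)+\int Vu^2dx$. Since $\mathcal H$ is compactly embedded in $L^2\cap L^4$ for $\omega>0$, the direct method applies.
\qed

\begin{lem}\label{lem33}
Let $Q$ be a radial minimizer as in Lemma \ref{lem32} (1) or (2), let $\xi$ be given by \eqref{p0}, and set $w=\xi^2-\beta^2m^2$. Then we have:
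\begin{enumerate}
\item $Q$ and $Q'$ decay exponentially, $\xi\in L^2(0,1)$, and $\xi(m)=O(m)$ as $m\to0$.
\item For $0<m<1$,
\begin{equation}\label{dual}
2\pi\frac{d\xi}{dm}-\gamma=\frac1{p_0^2(m)}\int_m^1\kappa(\tau)d\tau,\qquad\hbox{where}\quad \kappa:=\frac{\pi w}{S_0^2}+v'(S_0).
\end{equation}
\item If $\gamma\ge2\pi\beta$, then $\xi(m)>\beta m$ in $(0,1)$.
\end{enumerate}
\end{lem}

\noindent\textbf{Proof.}
1. Since $\omega>0$ or $\mu<0$, there is $\delta>0$ such that $U-2\gamma Q^2\ge\delta^2$ for large $r$. The comparison principle gives $Q\le Ce^{-\delta r}$. For large $r$ the function $rQ'$ increases, and it is negative because $Q\to0$. Thus $|Q'|$ decreases there, and $|Q'(r)|\le Q(r-1)$. It follows that $\int_0^1\xi^2dm=\int r^2|\nabla Q|^2dx<\infty$. Near the origin, $\xi=O(r^2)=O(m)$.

2. Set $H:=(Q')^2-UQ^2+\gamma Q^4$, which tends to zero at infinity. By \eqref{EL},
\begin{equation}\label{H}
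\frac{Q^2}{r}\frac{d\xi}{dr}=H+\gamma Q^4,\qquad
\frac{dH}{dr}=-\frac{2(Q')^2}{r}-U'Q^2=-\Big(\frac{2w}{r^3}+V'\Big)Q^2.
\end{equation}
Since $dm=2\pi rQ^2dr$, these identities read $p_0^2\big(2\pi\frac{d\xi}{dm}-\gamma\big)=H$ and $\frac{dH}{dm}=-\kappa$. This proves \eqref{dual}.

3. Lemma \ref{lem31} gives $w\ge0$, so that $\kappa\ge0$. If $\omega>0$, then $\kappa>0$. If $\omega=0$, then $\gamma=\gamma_r(\beta)>2\pi\beta$. In both cases \eqref{dual} yields $\frac{d\xi}{dm}>\beta$, and the claim follows from $\xi(0)=0$.
\qed

\section{Nonexistence of Vortices}

We now compare an arbitrary complex-valued function with the radial minimizer. Theorems \ref{th1} and \ref{th2} will both follow from the next proposition.

\begin{prop}\label{prop4}
Let $Q$ be a radial minimizer as in Lemma \ref{lem32} (1) or (2), and assume that $\xi(m)>\beta m$ in $(0,1)$. Then
\[
F(u)\ge F(Q)\quad\hbox{for all}\ \ u\in\mathcal H\ \ \hbox{with}\ \ \|u\|_2=1.
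\]
If equality holds, then $u(x)=e^{i\theta}\ell Q(\ell(x-x_0))$ for some $\theta\in\R$, $\ell>0$ and $x_0\in\R^2$. If moreover $\omega>0$, then $\ell=1$ and $x_0=0$.
\end{prop}

\noindent\textbf{Proof.}
\emph{Step 1.} By assumption, $Q'<0$ for $r>0$ and $\kappa>0$. Since $\gamma\ge0$, Lemma \ref{lem33} shows that $\xi$ satisfies \eqref{xi}. Let $p$ and $S$ be associated with $u$ by \eqref{MpS}. From \eqref{pot}, \eqref{key}, \eqref{dual} and Tonelli's theorem, we obtain
\begin{equation}\label{4a}
\begin{split}
F(u)&\ge\int_0^1(2\pi\xi'-\gamma)p\,dm-\pi\int_0^1\frac wS\,dm+\int_0^1v(S)dm\\
&=\int_0^1\kappa(m)\Big(\int_0^m\frac{p}{p_0^2}d\tau\Big)dm-\pi\int_0^1\frac wS\,dm+\int_0^1v(S)dm.
\end{split}
\end{equation}
The Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
S_0^2(m)=\Big(\int_0^m\frac{d\tau}{p_0}\Big)^2\le S(m)\int_0^m\frac p{p_0^2}d\tau.
\end{equation}
When we insert \eqref{CS} into \eqref{4a}, the terms containing $w$ cancel. By the convexity of $v$, we arrive at
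\begin{equation}\label{4b}
\begin{split}
F(u)&\ge\int_0^1\Big[v(S)+v'(S_0)\frac{S_0^2}{S}\Big]dm\\
&\ge\int_0^1\big[v(S_0)+S_0v'(S_0)\big]dm+\int_0^1v'(S_0)\frac{(S-S_0)^2}{S}dm.
\end{split}
\end{equation}

For $u=Q$ we have $p=p_0$, the function $M$ is continuous, and the superlevel sets are centred discs. Moreover,
\begin{equation}\label{4c}
\sigma(Q^2)\nabla^\bot Q=-\beta m Q\frac{x^\bot}{r^2}=-\beta A[Q^2]Q,\qquad \eta(Q^2)Q=\frac{\xi Q}{r}=|Q'|,
\end{equation}
so that \eqref{eq} holds. All the above inequalities are therefore equalities for $u=Q$. Hence $F(Q)=\int_0^1[v(S_0)+S_0v'(S_0)]dm$, and \eqref{4b} gives $F(u)\ge F(Q)$.

\emph{Step 2.} Suppose that $F(u)=F(Q)$. Since $\kappa>0$, equality holds in \eqref{CS} for a.e. $m$, and so $p=\ell^2p_0$ for a constant $\ell>0$. If $\omega>0$, the last integral of \eqref{4b} shows that $\ell=1$. If $\omega=0$, then $F(u)=0$ is preserved by dilations, and we dilate $u$ so that $\ell=1$.

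Thus $u$ and $Q$ have the same functions $M$, $\sigma$ and $\eta$, and equality holds in \eqref{key}. We have $|u|\le Q(0)$. By \eqref{eq} and \eqref{4c},
\[
\big|\nabla|u|\big|=\big|Q'\big(Q^{-1}(|u|)\big)\big|\quad\hbox{a.e. in}\ \ \{u\ne0\},
\]
where $Q^{-1}$ is the inverse of $r\mapsto Q(r)$. In particular, $|u|$ is Lipschitz continuous. For a.e. $r_1>0$, the set $\{|u|>Q(r_1)\}$ is a disc $B_{r_1}(x_1)$ up to a null set. Fix such an $r_1$ and any $r_2>r_1$. The function
\[
f:=Q^{-1}\Big(\min\big\{\max\{|u|,Q(r_2)\},\,Q(r_1)\big\}\Big)
\]
satisfies $|\nabla f|\le1$ in $\R^2$ and $f=r_1$ in $B_{r_1}(x_1)$. Hence $f<r_2$ in $B_{r_2}(x_1)$, that is, $B_{r_2}(x_1)\subset\{|u|>Q(r_2)\}$. Both sets have area $\pi r_2^2$, so they agree up to a null set. The centre $x_1$ is therefore independent of $r_1$. Calling it $x_0$ and letting $r_1\to0$, we get $|u|=Q(\cdot-x_0)>0$ in $\R^2$.

The first identities of \eqref{eq} and \eqref{4c} now give $\operatorname{Im}(\bar u\nabla u)=0$. Thus $u/|u|\in H^1_{loc}(\R^2)$ has zero gradient, and $u=e^{i\theta}Q(\cdot-x_0)$. Finally, if $\omega>0$, the function $y\mapsto\int V(x+y)Q^2(x)dx$ is even and strictly convex. Hence $F(u)=F(Q)$ forces $x_0=0$.
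\qed

\subsection{Proofs of Theorems \ref{th1} and \ref{th2}}

\noindent\textbf{Proof of Theorem \ref{th1}.}
Take $\omega=0$ and $\gamma=\gamma_r(\beta)>2\pi\beta$, and let $Q_\beta$ be given by Lemma \ref{lem32} (1). By Lemma \ref{lem33} (3), Proposition \ref{prop4} applies. It gives $E_\beta(u)\ge\gamma_r(\beta)\|u\|_4^4$ for all complex-valued $u$ of unit mass, with equality only for the functions listed in the theorem. These functions do give equality, by the invariances of \eqref{GN}. This proves the classification, and also that $\gamma^*(\beta)=\gamma_r(\beta)$.

Consequently,
\begin{equation}\label{min}
\gamma^*(\beta)=\min_{\{u\in\mathcal H_r,\ \|u\|_2=1\}}\frac{T(u)+\beta^2B(u)}{L(u)}
\end{equation}
for $0<\beta<2$. For $\beta=0$, \eqref{min} is classical \cite{W}. For $\beta=2$, Lemma \ref{lem2} with $\sigma\equiv1$ gives $\gamma^*(2)\ge4\pi$, and by \eqref{rad} this value is attained at $u=\pi^{-1/2}(1+r^2)^{-1}$. Thus $\gamma^*$ is, on $0\le\beta^2\le4$, an attained minimum of strictly increasing affine functions of $\beta^2$. It is therefore strictly increasing and concave in $\beta^2$.
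\qed
\vskip 0.05truein

\noindent\textbf{Proof of Theorem \ref{th2}.}
Since $\gamma^*(\beta)=\gamma_r(\beta)$, Lemma \ref{lem32} (2) provides a radial minimizer $Q$. By Proposition \ref{prop4}, we only need to check that $\xi>\beta m$. In case (1), this is Lemma \ref{lem33} (3). It remains to treat cases (2) and (3) with $0\le\gamma<2\pi\beta$. After a dilation we may assume that $V=r^2$.

\emph{Step 1.} We compare $Q$ with Gaussians. Denote $W:=U-2\gamma Q^2$. For $b>0$, the function $Y:=(br^2-\xi)Qe^{-br^2/2}$ vanishes at $0$ and at $\infty$, and \eqref{EL} gives
\[
Y'=r\big(W-b^2r^2+2b\big)Qe^{-br^2/2}.
\]
If $W-b^2r^2$ is monotone, then $Y'$ changes sign at most once. Hence
\begin{equation}\label{gauss}
\begin{split}
&\xi\le br^2\quad\hbox{if}\ \ W-b^2r^2\ \hbox{is non-increasing},\\
&\xi\ge br^2\quad\hbox{if}\ \ W-b^2r^2\ \hbox{is non-decreasing}.
\end{split}
\end{equation}
We claim that it suffices to prove
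\begin{equation}\label{small}
\beta m(r)<\frac{r^2}{\sqrt2}\quad\hbox{for all}\ \ r>0.
\end{equation}
Indeed, \eqref{small} implies $U'=2r-2\beta^2m^2/r^3>r$. By \eqref{H}, $H$ then decreases strictly to zero. Thus $H>0$, $\xi$ is increasing, and $Q$ is decreasing. It follows that $W-r^2/2$ is increasing, and \eqref{gauss} gives $\xi\ge r^2/\sqrt2>\beta m$.

\emph{Step 2.} In case (2), we have $\gamma=0$, and so $W-r^2$ is decreasing. By \eqref{gauss}, $\xi\le r^2$, which means that $Q^2e^{r^2}$ is non-decreasing. The function $Q^2-\pi^{-1}e^{-r^2}$ has integral zero and can only change sign from negative to positive. Therefore $m(r)\le1-e^{-r^2}<r^2$, and \eqref{small} holds for $\beta\le1/\sqrt2$.

\emph{Step 3.} In case (3), we estimate $c:=\pi\|Q\|_\infty^2$. Using \eqref{mu}, and the Sobolev inequality $4\pi\|f\|_2^2\le\|\nabla f\|_1^2$ with $f=u^2$, we have $B(u)\le\pi L(u)\le T(u)$ for radial $u$ of unit mass. Testing with $\pi^{-1/2}e^{-r^2/2}$ then yields
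\[
(1-2\beta)T(Q)\le F(Q)\le2+\frac{\beta^2}2\le2.02.
\]
By \eqref{mult}, $\mu\le F(Q)+2\beta^2T(Q)<2.3$. Since $2\gamma Q^2\le4\beta c$, it follows from \eqref{EL} that
\[
-\Delta Q\le\Lambda Q,\qquad\hbox{where}\quad\Lambda:=2.3+0.8\,c.
\]
Hence $Q\le e^{t\Lambda}e^{t\Delta}Q\le e^{t\Lambda}(8\pi t)^{-1/2}$ for all $t>0$. The choice $t=1/(2\Lambda)$ gives $c\le\frac e4(2.3+0.8\,c)$, and so $c<3.5$. Therefore $\beta m\le\beta cr^2<0.7\,r^2$, which proves \eqref{small}.
\qed

\section{Limiting Behavior of Minimizers as $\gamma\nearrow\gamma^*(\beta)$}

With the optimizers of \eqref{GN} classified, the blow-up profile follows from the energy method of \cite{GS,GLL}. We write $\gamma^*=\gamma^*(\beta)$. Since $\gamma^*>2\pi\beta$, Theorem \ref{th2} (1) applies for all $\gamma<\gamma^*$ close to $\gamma^*$.

\vskip 0.05truein
\noindent\textbf{Proof of Theorem \ref{th3}.}
Note that $\gamma^*-\gamma=\omega D\eps^4$. The trial function $\eps^{-1}Q_\beta(x/\eps)$ gives
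\begin{equation}\label{up}
I(\beta,\gamma)\le2\omega D\eps^2+O(\eps^4).
\end{equation}
On the other hand, $\nu_\gamma(x):=\eps u_\gamma(\eps x)$ satisfies
\begin{equation}\label{low}
I(\beta,\gamma)\ge\frac{E_\beta(\nu_\gamma)-\gamma^*L(\nu_\gamma)}{\eps^2}+\omega\eps^2\Big[DL(\nu_\gamma)+\int_{\R^2}|x|^2\nu_\gamma^2dx\Big].
\end{equation}
Both terms on the right are non-negative. Hence
\begin{equation}\label{5a}
E_\beta(\nu_\gamma)-\gamma^*L(\nu_\gamma)=O(\eps^4),\qquad
\limsup_{\gamma\nearrow\gamma^*}\Big[DL(\nu_\gamma)+\int_{\R^2}|x|^2\nu_\gamma^2dx\Big]\le2D.
\end{equation}
In particular, $\nu_\gamma$ is bounded in $H^1(\R^2)$ and has bounded second moment.

Along a subsequence of any sequence $\gamma_n\nearrow\gamma^*$, the functions $\nu_{\gamma_n}$ thus converge weakly in $H^1$ and strongly in $L^2\cap L^4$ to a radial function $\nu_0\ge0$ of unit mass. By \eqref{5a}, $\nu_0$ is an optimizer of \eqref{GN}, and Theorem \ref{th1} gives $\nu_0=\ell Q_\beta(\ell x)$ for some $\ell>0$. Fatou's lemma and \eqref{5a} yield $\ell^2+\ell^{-2}\le2$, so that $\ell=1$. Therefore the whole family converges to $Q_\beta$, and the energy asymptotics follows from \eqref{up} and \eqref{low}. Moreover,
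\[
T(\nu_\gamma)=\gamma^*L(\nu_\gamma)-\beta^2B(\nu_\gamma)+o(1)\to T(Q_\beta),
\]
so the convergence is strong in $H^1(\R^2)$.

Finally, $\eps^2\mu$ is bounded by \eqref{mult}. The rescaled equation \eqref{EL} then shows that $\nu_\gamma$ is bounded in $H^2_{loc}(\R^2)$, and hence it converges locally uniformly. Since $\nu_\gamma$ is radially decreasing with unit mass, we also have $\nu_\gamma^2(x)\le(\pi|x|^2)^{-1}$. The convergence is therefore uniform in $\R^2$.
\qed

\end{document}
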